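\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,tikz}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{Vol}_2}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dint}{\,\textup{d}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\bX{\mathbf{X}}
\def\bZ{\mathbf{Z}}
\def\bc{\mathbf{c}}
\def\bm{\mathbf{m}}
\def\bp{\mathbf{p}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bo{\mathbf{0}}

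\begin{document}

\title[The ball-convex four point problem via centroids]
{Sylvester's ball-convex four point problem\\ via the centroid of a cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52A22, 60D05; Secondary: 52A10, 52A21}
\keywords{Sylvester's four point problem, ball-convexity, random disc-polygon,
centroid, normed plane}

\begin{abstract}
Bak\'o-Szab\'o, Besau and Fodor determined the expected area of the
$R$-ball-convex hull of three uniform random points in a planar ball-convex
body, and with it the Sylvester probabilities for four points. We give a short,
self-contained proof of their theorem that uses no trigonometry. The main step
is to calculate the centroid of a cap twice, once from each corner.

The argument does not depend on the generating body being round. It therefore
also solves the problem in every normed plane whose unit disc is of class
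$C^2_+$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

How likely is it that four independent uniform random points of a planar convex
body $K$ span a quadrilateral? This question of Sylvester dates from 1864; its
history is told in \cite{Pfi89}. Let $\bX_1,\bX_2,\dotsc$ be independent and
uniform in $K$, and put $[K]_n:=\conv\{\bX_1,\dotsc,\bX_n\}$. The answer is
$1-4\,\EE\vol([K]_3)/\vol(K)$, and Blaschke \cite{Bla17} proved that ellipses
and triangles are the extreme cases. The link between numbers of vertices and
areas was extended to all $n$ by Efron \cite{Efr65}, and to higher moments by
Buchta \cite{Buc05}.

In ball-convexity, discs of a fixed radius $R$ take over the role of
half-planes, see \cite{BLNP07,BLN24}. The \emph{$R$-ball-convex hull}
$\conv_R(A)$ is the intersection of the closed discs of radius $R$ that contain
$A$, and $K$ is \emph{$R$-ball-convex} if $\conv_R(K)=K$. A point $\bx$ of a
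finite set $A$ is a \emph{vertex} if $\bx\notin\conv_R(A\setminus\{\bx\})$.
Random hulls of this kind were studied for $n\to\infty$ by Fodor, Kevei and
V\'igh \cite{FKV14}, and, with discs replaced by translates of a smooth convex
body, by Fodor, Papv\'ari and V\'igh \cite{FPV20}. Exact formulas for three and
four points were found recently by Bak\'o-Szab\'o, Besau and Fodor \cite{BBF26}.

\subsection{The Sylvester probabilities in the plane}

Set $[K]_n^R:=\conv_R\{\bX_1,\dotsc,\bX_n\}$, let $p_{n,k}^R(K)$ be the
probability that exactly $k$ of the $n$ points are vertices, and let
$L_K:=\frac12\|\bX_1-\bX_2\|$. The hull of two points at distance $2\ell\leq2R$
is a lens, called a \emph{ball-segment}. We denote its area by $V_R(\ell)$, and
we put $\Delta_R(\ell):=\ell\sqrt{R^2-\ell^2}$. Explicitly,
$V_R(\ell)=2R^2\arcsin(\ell/R)-2\Delta_R(\ell)$, but we shall not need this.

Our aim is a simpler proof of \cite[Thm.~1.2]{BBF26}, which we state together
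with the formulas that accompany it there.

\begin{theorem}[Bak\'o-Szab\'o, Besau and Fodor]\label{thm:main}
Let $K\subset\RR^2$ be an $r$-ball-convex body and $R\geq r>0$. Abbreviate
$V:=V_R(L_K)$ and $\Delta:=\Delta_R(L_K)$. Then
\begin{align}
\EE\vol([K]_3^R)
 &=\EE\vol([K]_3)+\frac32\,\EE V
   +\frac{\EE\bigl[\frac94V^2+12\Delta V-16L_K^4\bigr]}{\vol(K)},
   \label{eqn:area}\\
p_{4,3}^R(K)
 &=\frac{4\,\EE\vol([K]_3)+6\,\EE V}{\vol(K)}
   +\frac{\EE\bigl[48\Delta V-3V^2-64L_K^4\bigr]}{\vol(K)^2}.
   \label{eqn:p43}
\end{align}
Moreover, $p_{3,2}^R(K)=3\,\EE V/\vol(K)$ and
$p_{4,2}^R(K)=6\,\EE V^2/\vol(K)^2$, and $p_{3,3}^R(K)$ and $p_{4,4}^R(K)$ are
the complementary probabilities.
\end{theorem}

The proof in \cite{BBF26} writes the hull as a triangle with three caps attached
and corrects for the event that one point lies in the ball-segment of the other
two. We keep this decomposition, and we replace both the evaluation of the
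correction and the geometry behind it.

In \cite[Sec.~5.3]{BBF26} the correction is obtained from two integrals over a
ball-segment, $W_R$ and $\Psi_R$. These are evaluated in closed form, the second
as an iterated trigonometric integral, and the results are merged by an algebraic
identity that is verified by substitution. Our observation is that $\Psi_R$ need
not be evaluated. A relation between centroids
(Proposition~\ref{prop:centroid}) reduces it to $W_R$, which is just the first
moment of a cap, and produces the coefficients in \eqref{eqn:area} directly.

On the geometric side, \cite{BBF26} uses a case distinction by the circumradius,
the duality of ball-polygons and a ball-convex Minkowski theorem. One application
of gift wrapping (Lemma~\ref{lem:wrap}) takes the place of all three. This device
is due to Jarvis \cite{Jar73} for ordinary convex hulls, and rolling a disc around
a finite set is familiar from algorithms for ball hulls \cite{HS91,MM14}.

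\subsection{Normed planes}

The proof gives more than was asked. Let $M=-M$ be a planar convex body of class
$C^2_+$, and define $[K]_n^M$ with translates of $M$ instead of discs. For
$\bo\neq\bv\in\inte(2M)$, take a chord of $M$ that is a translate of $[\bo,\bv]$,
and consider the smaller piece that it cuts off. Let $S(\bv)$ be the area of this
piece, and let $N(\bv)$ be the integral, over its points $\bz$, of the area of the
triangle spanned by $\bz$ and the chord.

\begin{theorem}[three random points in a normed plane]\label{thm:normed}
If the convex body $K$ is an intersection of translates of $M$, then, with
$\bZ:=\bX_2-\bX_1$,
\begin{equation}\label{eqn:cap-form}
\EE\vol([K]_3^M)=\EE\vol([K]_3)+3\,\EE S(\bZ)
 +\frac{\EE\bigl[9S(\bZ)^2-24N(\bZ)\bigr]}{\vol(K)}.
\end{equation}
The Sylvester probabilities for three and four points are given by
\eqref{eqn:efron-buchta} below, with $M$ in place of $R$.
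\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:EB} contains
the wrapping lemma and the identities of Efron and Buchta that we need, and
Section~\ref{sec:cap} the centroid identity. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:three}. The extension to normed planes is left to
Section~\ref{sec:discussion}.

\section{Background on \texorpdfstring{$R$}{R}-ball-convexity}\label{sec:background}

From now on \emph{disc} means closed disc of radius $R$. We write
$\bu\wedge\bv:=\det(\bu,\bv)$, and $T(\bx,\by,\bz)$ for the area of the triangle
$\bx\by\bz$.

Let $0<\|\bx-\by\|<2R$. Of the two discs with $\bx$ and $\by$ on the boundary, let
$D(\bx,\by)$ be the one whose centre is to the left of the directed line
$\bx\by$. The \emph{cap} $C(\bx,\by)$ is the part of $D(\bx,\by)$ on or to the
right of this line. Its arc runs anticlockwise from $\bx$ to $\by$ and turns
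through less than $\pi$. We use two elementary facts.
\begin{enumerate}
\item[(D1)] $\conv_R\{\bx,\by\}=D(\bx,\by)\cap D(\by,\bx)=C(\bx,\by)\cup C(\by,\bx)$.
\item[(D2)] When a disc is turned anticlockwise about its boundary point $\bx$,
the positions in which it contains $\by$ form a closed interval ending with
$D(\bx,\by)$.
\end{enumerate}
The first is the usual description of a ball-segment. The second holds because
the centre moves on the circle of radius $R$ about $\bx$, and has to lie in the
disc about $\by$. We set $S(\bo):=0$ and
\begin{equation*}
S(\bv):=\vol\bigl(C(\bo,\bv)\bigr),\qquad
N(\bv):=\int_{C(\bo,\bv)}T(\bo,\bv,\bz)\dint\bz .
\end{equation*}
The two caps in (D1) are reflections of each other in the midpoint of the chord.
Hence $S$ is even, and the ball-segment has area $2S(\by-\bx)$.

A finite set is \emph{generic} if it lies in the interior of a disc and no three
of its points are on a line or on the boundary of a disc. The body $K$ of
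Theorem~\ref{thm:main} is an intersection of discs, since every disc of radius
$r\leq R$ is. Thus $[K]_n^R\subset K$, and the sample is almost surely generic.

\section{Efron--Buchta identities}\label{sec:EB}

\begin{lemma}[gift wrapping]\label{lem:wrap}
Let $A$ be a generic set of at least two points.
\begin{enumerate}
\item[(a)] $A$ has at least two vertices. For distinct $\bx,\by\in A$, the set of
vertices is $\{\bx,\by\}$ if and only if $A\subset\conv_R\{\bx,\by\}$.
\item[(b)] If $A=\{\bx,\by,\bz\}$ has three vertices, then
\[
\vol(\conv_R A)=T(\bx,\by,\bz)+S(\by-\bx)+S(\bz-\by)+S(\bx-\bz).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call an ordered pair $(\bx,\by)$ of distinct points of $A$ an \emph{edge} if
$A\subset D(\bx,\by)$. In that case $\by$ is a vertex: by (D2) and genericity,
turning $D(\bx,\by)$ slightly further about $\bx$ loses $\by$ and no other point
of $A$.

Translate a disc containing $A$ until its boundary meets some $\bx\in A$, and turn
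it anticlockwise about $\bx$ for as long as it contains $A$. By (D2) it stops at
an edge $(\bx,\by)$. Now turn it about $\by$, and so on. Since $A$ is finite, we
find a cycle of edges through $k\geq2$ distinct vertices.

(a) If $\bx$ and $\by$ are the only vertices, then $(\bx,\by)$ and $(\by,\bx)$ are
both edges, so $A\subset\conv_R\{\bx,\by\}$ by (D1). Conversely, this inclusion
leaves no candidates for vertices other than $\bx$ and $\by$.

(b) Here $k=2$ is excluded by (D1) and (a), so we may take the edges to be
$(\bx,\by)$, $(\by,\bz)$, $(\bz,\bx)$. As $\bz\in D(\bx,\by)\setminus C(\bx,\by)$,
the triangle $\bx\by\bz$ is oriented anticlockwise, and the caps of the three
edges lie outside it. The hull $P:=\conv_R A$ contains the triangle and these
caps. Any point of $P$ outside the triangle is strictly to the right of some edge,
and hence lies in the cap of that edge. It cannot be strictly to the right of two
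edges. Otherwise their common vertex would be interior to the triangle spanned by
this point and the other two vertices, whereas it lies on the boundary of a disc
containing $P$. So the triangle and the caps tile $P$.
\end{proof}

We now count as in \cite{Efr65,Buc05} and \cite[Sec.~3]{BBF26}. By (a), there are
exactly two vertices precisely when the ball-segment of some pair contains the
other points, and this pair is then unique. Furthermore, each of four points fails
to be a vertex with probability $\EE\vol([K]_3^R)/\vol(K)$, and adding up gives the
expected number of non-vertices. With $\bZ:=\bX_2-\bX_1$ we obtain
\begin{equation}\label{eqn:efron-buchta}
p_{n,2}^R(K)=\binom n2\,\EE\Bigl[\Bigl(\frac{2S(\bZ)}{\vol(K)}\Bigr)^{n-2}\Bigr],
\qquad
p_{4,3}^R(K)+2p_{4,2}^R(K)=\frac{4\,\EE\vol([K]_3^R)}{\vol(K)},
\end{equation}
while $p_{n,2}^R(K)+\dots+p_{n,n}^R(K)=1$.

\section{The centroid of a cap}\label{sec:cap}

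\begin{proposition}[the centroid identity]\label{prop:centroid}
For $0<\|\bv\|<2R$ and $C:=C(\bo,\bv)$,
\begin{equation}\label{eqn:centroid}
\int_C\bigl(S(\bz)+S(\bv-\bz)\bigr)\dint\bz=3N(\bv)-\frac12S(\bv)^2 .
\end{equation}
\end{proposition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
 \fill[blue!10] (205:2.4) arc[start angle=205,end angle=335,radius=2.4] -- cycle;
 \fill[orange!50] (205:2.4) -- (283:2.4) -- (296:2.4) -- cycle;
 \foreach \w in {231,244,...,335} \draw[gray] (205:2.4) -- (\w:2.4);
 \draw[thick] (205:2.4) arc[start angle=205,end angle=335,radius=2.4];
 \node[above] at (205:2.4) {$\bo$};
 \node[above] at (335:2.4) {$\bc(t)$};
 \node[below] at (290:2.45) {$\bc(s)$};
\end{scope}
\begin{scope}[xshift=6cm]
 \fill[blue!10] (205:2.4) arc[start angle=205,end angle=335,radius=2.4] -- cycle;
 \fill[orange!50] (335:2.4) -- (244:2.4) -- (257:2.4) -- cycle;
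 \foreach \w in {205,218,...,309} \draw[gray] (335:2.4) -- (\w:2.4);
 \draw[thick] (205:2.4) arc[start angle=205,end angle=335,radius=2.4];
 \node[above] at (205:2.4) {$\bo$};
 \node[above] at (335:2.4) {$\bc(t)$};
 \node[below] at (250:2.45) {$\bc(s)$};
\end{scope}
\end{tikzpicture}
\caption{A cap, swept out from either of its corners.}
\label{fig:fans}
\end{figure}

\begin{proof}
Let $\bc\colon[0,\tau]\to\RR^2$ parametrise the arc of $C$ by length, with
$\bc(0)=\bo$ and $\bc(\tau)=\bv$. Let $\sigma(s,t):=S(\bc(t)-\bc(s))$ be the area
cut off by the chord $[\bc(s),\bc(t)]$.

The chord vectors $\bc(t)-\bc(s)$, $s<t$, cover every non-zero point of the
ball-segment $C\cup(\bv-C)$ exactly once. To see this, push a tangent line
parallel to itself into the cap until it meets an end of the arc. Since the arc
turns through less than $\pi$, the chord on this line grows strictly, and it ends
as $[\bo,\bc(t)]$ or $[\bc(t),\bv]$ for some $t$. So the chord vectors of this
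direction run once through the segment from $\bo$ to $\bc(t)$ or to $\bv-\bc(t)$,
respectively, and these segments sweep out $C$ and $\bv-C$. The Jacobian is
$\bc'(s)\wedge\bc'(t)>0$, a factor that also occurs in the change of variables of
\cite{FKV14,FPV20}. Hence the left-hand side of \eqref{eqn:centroid} equals
\begin{equation}\label{eqn:chords}
\int_{C\cup(\bv-C)}S(\bz)\dint\bz
=\int_0^\tau\!\!\int_0^t\sigma(s,t)\,\bc'(s)\wedge\bc'(t)\dint s\dint t .
\end{equation}

Consider the growing cap $C_t:=C(\bo,\bc(t))$, and put
\[
a(t):=\sigma(0,t),\qquad \bm(t):=\int_{C_t}\bz\dint\bz,\qquad
n(t):=N(\bc(t))=\tfrac12\,\bm(t)\wedge\bc(t).
\]
We calculate $\bm$ in polar coordinates about each corner, that is, by cutting
$C_t$ into thin triangles, see Figure~\ref{fig:fans}. The corner $\bo$ gives
$a'=\frac12\bc\wedge\bc'$ and $\bm'=\frac23a'\bc$. In particular
$\bm'\wedge\bc=0$, so that $n'=\frac12\bm\wedge\bc'$.

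From the corner $\bc(t)$, the triangle at $\bc(s)$ has area
$-\partial_s\sigma(s,t)\dint s$ and centroid $\frac13\bc(t)+\frac23\bc(s)$.
Integrating by parts, with $\bc(0)=\bo$ and $\sigma(t,t)=0$, we find
\[
\bm(t)=-\int_0^t\bigl(\tfrac13\bc(t)+\tfrac23\bc(s)\bigr)\partial_s\sigma(s,t)\dint s
=\frac13a(t)\bc(t)+\frac23\int_0^t\sigma(s,t)\,\bc'(s)\dint s .
\]
Taking the determinant with $\frac32\bc'(t)$ yields
\[
3n'(t)=a(t)a'(t)+\int_0^t\sigma(s,t)\,\bc'(s)\wedge\bc'(t)\dint s .
\]
Thus the inner integral in \eqref{eqn:chords} is the derivative of
$3n-\frac12a^2$, which vanishes at $t=0$.
\end{proof}

\section{The \texorpdfstring{$R$}{R}-ball-convex hull of three points}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $T:=T(\bX_1,\bX_2,\bX_3)$ and $S_{ij}:=S(\bX_j-\bX_i)$. By
Lemma~\ref{lem:wrap} and (D1), almost surely one of two things happens. Either all
three points are vertices and the hull has area $T+S_{12}+S_{13}+S_{23}$, or
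$\bX_k\in C(\bX_i,\bX_j)$ for exactly one of the six orderings $(i,j,k)$ and the
hull has area $2S_{ij}$. Therefore
\begin{align*}
\vol([K]_3^R)&=T+S_{12}+S_{13}+S_{23}\\
&\quad+\sum_{(i,j,k)}\mathbf{1}\{\bX_k\in C(\bX_i,\bX_j)\}\,
 \bigl(S_{ij}-T-S_{ik}-S_{kj}\bigr).
\end{align*}
Fix $\bX_i$ and $\bX_j$, and let $S$ and $N$ be evaluated at $\bX_j-\bX_i$. The cap
lies in $K$, so by Proposition~\ref{prop:centroid} the integral of the
corresponding summand over $\bX_k\in K$ is
\[
S^2-N-\Bigl(3N-\frac12S^2\Bigr)=\frac32S^2-4N .
\]
Taking expectations and adding the six terms gives
\begin{equation}\label{eqn:result}
\EE\vol([K]_3^R)=\EE\vol([K]_3)+3\,\EE S(\bZ)
 +\frac{\EE\bigl[9S(\bZ)^2-24N(\bZ)\bigr]}{\vol(K)}.
\end{equation}

It remains to express $S$ and $N$ through the half-length $\ell$ of the chord. We
have $S=\frac12V_R(\ell)$. With $h:=\sqrt{R^2-\ell^2}$, the cap is congruent to
$\{(\xi,\eta):h\leq\eta\leq\sqrt{R^2-\xi^2}\}$, and so
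\[
N=\ell\iint(\eta-h)\dint\eta\dint\xi
=\frac\ell2\int_{-\ell}^{\ell}(\ell^2-\xi^2)\dint\xi-\ell hS
=\frac23\ell^4-\frac12\Delta_R(\ell)V_R(\ell).
\]
With these values \eqref{eqn:result} is \eqref{eqn:area}. The first identity in
\eqref{eqn:efron-buchta} gives $p_{3,2}^R(K)$ and $p_{4,2}^R(K)$, and the second
then gives \eqref{eqn:p43}.
\end{proof}

\section{Closing discussion}\label{sec:discussion}

\begin{remark}
In the notation of \cite[Sec.~5.3]{BBF26}, Proposition~\ref{prop:centroid} reads
\[
\Psi_R(\ell)=3\ell\,W_R(\ell)-\tfrac14V_R(\ell)^2 .
\]
This explains the cancellation of the explicit powers of $R$ that is observed
there: the identity is an affine one, in which the radius plays no part.
\end{remark}

Up to \eqref{eqn:result} we used only (D1), (D2), the central symmetry of the disc,
and the fact that the arc of a cap is smooth, strictly convex and turns through
less than $\pi$. These properties are known for normed planes, compare
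\cite{MM14}; we include the verification.

\begin{proof}[Proof of Theorem~\ref{thm:normed}]
Let $\bo\neq\bv\in\inte(2M)$. The length of a chord of $M$ parallel to $\bv$ is an
even, strictly concave function of its signed distance from the origin, and it
vanishes at the two tangent lines. So exactly two chords
$[\bp_\pm,\bp_\pm+\bv]$ are translates of $[\bo,\bv]$, and they are reflections of
each other in the origin. Let $\bp_-$ belong to the one on the right when looking
along $\bv$. The set $\Gamma_{\bv}:=\{\bp\in\partial M:\bp+\bv\in M\}$ is the
anticlockwise arc from $\bp_+$ to $\bp_-$. This arc, like the two outer arcs cut
off by the chords, contains no antipodal pair and thus turns through less than
$\pi$.

For $\by-\bx=\bv$, define $D(\bx,\by):=M+\bx-\bp_-$, and define $C(\bx,\by)$ as
before. Turning about $\bx$ now means passing through the translates $M+\bx-\bp$
as $\bp$ runs anticlockwise around $\partial M$. Such a translate contains $\by$
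if and only if $\bp\in\Gamma_{\bv}$, which is (D2).

Any other translate $D(\bx,\by)-\bw$ that contains $\bx$ and $\by$ meets
$\partial D(\bx,\by)$ in a translate of $\Gamma_{\bw}$. This is an arc through
$\bx$ and $\by$ that turns through less than $\pi$, so it includes the arc of
$C(\bx,\by)$. Hence every translate of $M$ containing $\bx$ and $\by$ contains
$C(\bx,\by)$, and likewise $C(\by,\bx)$. Since
$D(\bx,\by)\cap D(\by,\bx)\subset C(\bx,\by)\cup C(\by,\bx)$ by definition, (D1)
follows.

Finally, only two translates have a given pair of sample points on their boundary,
so the sample is almost surely generic. The proofs of \eqref{eqn:efron-buchta} and
\eqref{eqn:result} now apply without change.
\end{proof}

\begin{question}[generating bodies without a centre]
If $M$ is not centrally symmetric, then $S$ need not be even, and the areas of the
three caps on a triangle depend on its orientation. Is
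$\EE\vol([K]_3^M)-\EE\vol([K]_3)$ still determined by $M$, $\vol(K)$ and the law
of $\bX_2-\bX_1$?
\end{question}

\begin{thebibliography}{BLNP07}

\bibitem[BBF26]{BBF26}
A.~Bak\'o-Szab\'o, F.~Besau and F.~Fodor,
\emph{Sylvester's four point problem for ball-convex bodies},
arXiv:2608.29975 (2026).

\bibitem[BLN24]{BLN24}
K.~Bezdek, Z.~L\'angi and M.~Nasz\'odi,
\emph{Selected topics from the theory of intersections of balls},
arXiv:2411.10302 (2024).

\bibitem[BLNP07]{BLNP07}
K.~Bezdek, Z.~L\'angi, M.~Nasz\'odi and P.~Papez,
\emph{Ball-polyhedra},
Discrete Comput. Geom. \textbf{38} (2007), 201--230.

\bibitem[Bla17]{Bla17}
W.~Blaschke,
\emph{\"Uber affine Geometrie XI: L\"osung des ``Vierpunktproblems'' von Sylvester
aus der Theorie der geometrischen Wahrscheinlichkeiten},
Ber. Verh. S\"achs. Akad. Wiss. Leipzig Math.-Phys. Kl. \textbf{69} (1917), 436--453.

\bibitem[Buc05]{Buc05}
C.~Buchta,
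\emph{An identity relating moments of functionals of convex hulls},
Discrete Comput. Geom. \textbf{33} (2005), 125--142.

\bibitem[Efr65]{Efr65}
B.~Efron,
\emph{The convex hull of a random set of points},
Biometrika \textbf{52} (1965), 331--343.

\bibitem[FKV14]{FKV14}
F.~Fodor, P.~Kevei and V.~V\'igh,
\emph{On random disc polygons in smooth convex discs},
Adv. in Appl. Probab. \textbf{46} (2014), 899--918.

\bibitem[FPV20]{FPV20}
F.~Fodor, D.~I.~Papv\'ari and V.~V\'igh,
\emph{On random approximations by generalized disc-polygons},
Mathematika \textbf{66} (2020), 498--513.

\bibitem[HS91]{HS91}
J.~Hershberger and S.~Suri,
\emph{Finding tailored partitions},
J. Algorithms \textbf{12} (1991), 431--463.

\bibitem[Jar73]{Jar73}
R.~A.~Jarvis,
\emph{On the identification of the convex hull of a finite set of points in the plane},
Inform. Process. Lett. \textbf{2} (1973), 18--21.

\bibitem[MM14]{MM14}
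P.~Mart\'in and H.~Martini,
\emph{Algorithms for ball hulls and ball intersections in strictly convex normed planes},
arXiv:1411.7159 (2014).

\bibitem[Pfi89]{Pfi89}
R.~E.~Pfiefer,
\emph{The historical development of J.~J.~Sylvester's four point problem},
Math. Mag. \textbf{62} (1989), 309--317.

\end{thebibliography}

\end{document}
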